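\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\,\mathrm{p.v.}\!}
\renewcommand{\O}{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
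\DeclareMathOperator{\supp}{supp}

\title[The regional fractional gradient on Lipschitz domains]{The regional fractional gradient characterizes Bessel potential spaces on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a function on a bounded Lipschitz domain belongs to the Bessel potential space $H^{s,p}$ if and only if the function and its regional fractional gradient are $p$-integrable. This holds for all $s\in(0,1)$ and $p\in(1,\infty)$, with no condition at the boundary. It settles a conjecture that Bellido, Garc\'ia-S\'aez and Sch\"onberger stated for smooth domains. We also prove the Poincar\'e-Wirtinger inequality for the regional gradient in the same generality. The main step is a Liouville theorem on Lipschitz epigraphs. Examples show that Lipschitz regularity cannot be weakened to H\"older regularity, and that the Poincar\'e-Wirtinger inequality can fail on disconnected sets.
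\end{abstract}

\maketitle

\section{Introduction}

The Bessel potential spaces $H^{s,p}(\R^n)$ of Aronszajn and Smith \cite{AS61} and Calder\'on \cite{Cal61} extend the Sobolev scale to fractional orders. On an open set $\O\subset\R^n$, the space $H^{s,p}(\O)$ consists of the restrictions of their elements and carries the quotient norm. Since this definition involves values outside $\O$, much work has gone into intrinsic descriptions, for instance by square functions of differences \cite{Str67,Pra19} or by local means \cite{Ryc99}.

On the whole space there is a description much closer to that of $W^{1,p}$. Shieh and Spector \cite{SS15} showed that, for $s\in(0,1)$ and $p\in(1,\infty)$, the norm of $H^{s,p}(\R^n)$ is equivalent to $\|u\|_p+\|D^su\|_p$, where $D^s$ is the Riesz fractional gradient. Its truncated version \cite{BCM23} can be used on bounded sets, but needs the values of $u$ in a collar. To avoid exterior values altogether, Bellido, Garc\'ia-S\'aez and Sch\"onberger \cite{BGS26} studied the \emph{regional fractional gradient}
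\begin{equation}\label{eq:regional}
D^s_\O u(x)=\int_\O\frac{u(y)-u(x)}{|y-x|^{n+s}}\,\frac{y-x}{|y-x|}\,dy,\qquad x\in\O,
\end{equation}
in which we have dropped a normalizing constant. With \eqref{eq:regional} understood weakly, they equipped
\[
\Hcal^{s,p}(\O):=\{u\in L^p(\O):D^s_\O u\in L^p(\O;\R^n)\}
\]
with the graph norm and proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.1]{BGS26}}]\label{conj}
For every smooth bounded domain $\O$ and all $s\in(0,1)$, $p\in(1,\infty)$, the spaces $\Hcal^{s,p}(\O)$ and $H^{s,p}(\O)$ coincide and their norms are equivalent.
\end{conjecture}

They proved that $H^{s,p}(\O)\subset\Hcal^{s,p}(\O)\subset H^{s,p}_{\rm loc}(\O)$. Their main result \cite[Theorem 3.13]{BGS26} gives the missing inclusion for smooth $\O$ and $p\neq2/(1+s)$, for those functions that satisfy an additional Hardy-type condition at the boundary. They also showed that $D^s_\O u=0$ forces $u$ to be constant if $\O$ is convex, or if $\O$ is $C^1$ and $u\in C^2(\overline\O)$. The conjecture and the Poincar\'e-Wirtinger inequality for $D^s_\O$ were left open, and we know of no later progress on either. Boundary singularities are a real concern here, since they do occur for the fractional gradient of the zero-extension; see \cite[Remark 4.8]{BGS26} and \cite{FLP26}.

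\subsection*{Contributions of the paper}
We prove Conjecture~\ref{conj}, and we do so without the smoothness assumption. Our main result (Theorem~\ref{th:main}) states that
\[
\Hcal^{s,p}(\O)=H^{s,p}(\O)\qquad\text{and}\qquad \|u-(u)_\O\|_{H^{s,p}(\O)}\sim\|D^s_\O u\|_{L^p(\O)}
\]
for every bounded Lipschitz domain $\O$ and all $s\in(0,1)$, $p\in(1,\infty)$. Here $(u)_\O$ is the mean of $u$. The cases $sp=1$ and $p=2/(1+s)$ are included, and the Lipschitz constant is arbitrary. The description of $H^{s,p}_0(\O)$ in \cite{BGS26} extends to the same range. For $n\ge2$ and every $\alpha<1$, there is a $C^{0,\alpha}$-domain on which the two spaces differ for all $s$ and $p$ (Example~\ref{ex:cusp}). Although $D^s_\O$ couples the components of $\O$, connectedness cannot be dropped from the second statement (Example~\ref{ex:two}).

We deduce the boundary estimate from a Liouville theorem by compactness. This strategy is familiar from Simon's proof of the Schauder estimates \cite{Sim97}, and it was used for nonlocal equations in \cite{RS16} and for the regional fractional Laplacian in \cite{Fal22,FR22}. Blow-ups of Lipschitz domains are general Lipschitz epigraphs $U$. We therefore have to show that, on each of them, the only solutions of $D^s_Uu=0$ are the constants (Theorem~\ref{th:liouville}).

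The key observation is that this system is overdetermined for $n\geq2$. Taking its curl shows that $u$ is locally a function of the Riesz potential $\Phi_U$ of $\one_U$. If $\Phi_U$ varies along $\partial U$, a non-constant solution behaves like the power $1-s$ of the distance at some boundary point, and this profile violates the equation. If $\Phi_U$ is constant on $\partial U$, then $U$ is a half-space; this parallels the flatness of Lipschitz nonlocal minimal graphs \cite{CC19,FV19}. What remains is a problem on the half-line, which we solve with the idea, taken from \cite[Proposition 3.6]{BGS26}, of composing $u$ with a convex function.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and proves an interior regularity lemma. Section~\ref{sec:regional} studies the null-space of the regional gradient and states the main theorem. Section~\ref{sec:boundary} establishes the estimate on epigraphs, completes the proof, and gives the two examples.

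\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\geq1$, $s\in(0,1)$ and $p\in(1,\infty)$. We write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$ and $(u)_E=\fint_Eu$. A \emph{domain} is a connected open set. A \emph{Lipschitz epigraph} is a set $\{x_n>\varphi(x')\}$ with $\varphi:\R^{n-1}\to\R$ Lipschitz; for $n=1$ it is a half-line. A bounded open set is \emph{Lipschitz} if it agrees near each boundary point with a rotated Lipschitz epigraph. We use the kernels
\[
k(z):=|z|^{-n-s-1},\qquad K(z):=z\,k(z),\qquad N(z):=\frac{|z|^{1-n-s}}{n+s-1},
\]
which satisfy $\nabla N=-K$ and $\Div K=-(1+s)k$ away from the origin. Finally,
\[
L^1_s(U):=L^1\big(U;(1+|x|)^{-n-s}dx\big)\supset L^p(U).
\]

\subsection{Bessel potential spaces and fractional gradients}
Let $H^{s,p}_0(\O)$ be the set of $u\in L^p(\O)$ whose zero-extension $\one_\O u$ lies in $H^{s,p}(\R^n)$. We freely use the Sobolev and Rellich embeddings for Bessel potential spaces. We also need the square function
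\[
Sw(x):=\bigg(\int_0^\infty\Big(\fint_{B_t(x)}|w(y)-w(x)|\,dy\Big)^2\frac{dt}{t^{1+2s}}\bigg)^{1/2}.
\]

\begin{theorem}[Strichartz \cite{Str67}]\label{th:str}
A function $w\in L^p(\R^n)$ belongs to $H^{s,p}(\R^n)$ if and only if $Sw\in L^p(\R^n)$, and $\|w\|_{H^{s,p}(\R^n)}\sim\|w\|_p+\|Sw\|_p$.
\end{theorem}

The operator $S$ is subadditive. A change of variables gives $S(w\circ\Lambda)\sim(Sw)\circ\Lambda$ for bi-Lipschitz maps $\Lambda$ of $\R^n$. By Minkowski's inequality,
\begin{equation}\label{eq:Sfar}
Sw(x)\le C\int_{\R^n}\frac{|w(y)|}{|y-x|^{n+s}}\,dy\qquad\text{if }w(x)=0.
\end{equation}

For bounded smooth $\phi$, let $D^s\phi(x)=\int_{\R^n}(\phi(y)-\phi(x))K(y-x)\,dy$, and define $\Div^s$ on vector fields in the same way with a scalar product. For $\phi\in C_c^\infty(\R^n)$ one has \cite{SS15,CS19}
\begin{equation}\label{eq:ftc}
D^s\phi=N*\nabla\phi\qquad\text{and}\qquad\phi=\Gamma*D^s\phi,\quad\text{where }\Gamma(z):=c\,\frac{z}{|z|^{n-s+1}}.
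\end{equation}
Here $c=c(n,s)$, and the second convolution involves the scalar product. Integrating by parts outside a small ball around $x$ gives
\begin{equation}\label{eq:divgrad}
\Div^s\nabla\phi(x)=\Div D^s\phi(x)=(1+s)\pv\int_{\R^n}(\phi(y)-\phi(x))k(y-x)\,dy
\end{equation}
for all smooth $\phi$ with compactly supported gradient.

For $w\in L^1_s(\R^n)$, the distribution $D^sw$ is defined by $\langle D^sw,\psi\rangle=-\int w\Div^s\psi$. It depends continuously on $w\in L^1_s(\R^n)$, and so it is curl-free by \eqref{eq:ftc} and density. If $w$ is smooth near $x$, the integral formulas for $D^sw(x)$ and $\Div D^sw(x)$ remain valid, as one sees by splitting $w$ with a cut-off function. For $\eta\in C_c^\infty(\R^n)$ and $w\in L^p(\R^n)$ we have
\begin{equation}\label{eq:leibniz}
\|D^s(\eta w)-\eta D^sw\|_p\le C_\eta\|w\|_p,
\end{equation}
by Young's inequality, because this commutator has the kernel $(\eta(y)-\eta(x))K(y-x)$.

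\subsection{Interior regularity}
Part (i) of the next lemma is a variant of \cite[Theorem 3.10]{BGS26} with a weaker norm on the right. Part (ii) follows E.~Hopf's classical method for proving analyticity \cite{Hop32}.

\begin{lemma}[Interior regularity]\label{le:int}
Let $B$ be a ball, $b\in C^\infty(\overline B;\R^n)$ and $f\in L^p(B;\R^n)$. Let $w\in L^1_s(\R^n)$ satisfy $D^sw=f+wb$ in $B$.
\begin{itemize}
\item[(i)] For $\eta\in C_c^\infty(B)$,
\[
\|\eta w\|_{H^{s,p}(\R^n)}\le C\big(\|f\|_{L^p(B)}+\|w\|_{L^1_s(\R^n)}\big),
\]
where $C$ depends on $b$ only through bounds on finitely many derivatives.
\item[(ii)] If $f=0$ and $b$ is real analytic, then $w$ is real analytic in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Part (i).} Let $\Gamma_r$ be the product of $\Gamma$ with a function in $C_c^\infty(B_r(0))$ that equals $1$ near $0$. The function $R_r:=\Div^s(\Gamma-\Gamma_r)$ is smooth. By \eqref{eq:ftc} it equals $-\Div^s\Gamma_r$ away from $0$, so it and all its derivatives are $O((1+|z|)^{-n-s})$. Hence the identity
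\[
w=\Gamma_r*D^sw+R_r*w
\]
extends by density from $C_c^\infty(\R^n)$ to $L^1_s(\R^n)$. Since $\Gamma_r$ is a smooth truncation of a kernel homogeneous of degree $s-n$, we have $|\partial^\alpha\widehat{\Gamma_r}(\xi)|\le C_\alpha(1+|\xi|)^{-s-|\alpha|}$. By Mikhlin's theorem, convolution with $\Gamma_r$ maps $H^{t,p}$ to $H^{t+s,p}$ for all $t\in\R$. Let $\tilde\eta\in C_c^\infty(B)$ equal $1$ near $\supp\eta$. For small $r$ we obtain
\[
\|\eta w\|_{H^{t+s,p}}\le C\big(\|\tilde\eta f\|_{H^{t,p}}+\|\tilde\eta w\|_{H^{t,p}}+\|w\|_{L^1_s}\big).
\]
Choose an integer $m$ with $ms>n$, so that $L^1\hookrightarrow H^{-ms,p}$. Applying the estimate for $t=-ms,\dots,-s,0$ with nested cut-offs proves (i). If $f=0$, the iteration continues indefinitely and $w\in C^\infty(B)$.

\smallskip
\textit{Part (ii).} We prove analyticity near a given point of $B$, which we take to be $0$. For small $r$, let $B_r=B_r(0)$ and $Jg(x):=\int_{B_r}\Gamma(x-y)\cdot g(y)\,dy$. The substitution $y=x+\tau(\omega-x)$ gives, for $x\in B_r$,
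\begin{equation}\label{eq:J}
Jg(x)=\int_{\partial B_r}\int_0^1\tau^{s-1}\,\Gamma(x-\omega)\cdot g\big(x+\tau(\omega-x)\big)\,\frac{(\omega-x)\cdot\omega}{r}\,d\tau\,d\sigma(\omega).
\end{equation}
Consider the convex set $E_r:=\{z\in\C^n:|\mathrm{Re}\,z|+2|\mathrm{Im}\,z|<r\}$. For $z\in E_r$ and $y\in\R^n\setminus B_r$ we have $\mathrm{Re}\sum_j(z_j-y_j)^2\geq\frac34|\mathrm{Re}\,z-y|^2$. Thus $\Gamma(\cdot-y)$ extends holomorphically to $E_r$, with $|\Gamma(z-y)|\le C|\mathrm{Re}\,z-y|^{s-n}$. The kernel $K$ extends in the same way. Consequently \eqref{eq:J} defines $J$ on the bounded holomorphic functions on $E_r$. Its norm there, as well as on $L^\infty(B_r)$, is at most
\[
C\sup_{x\in B_r}\int_{\partial B_r}|x-\omega|^{s-n+1}\,d\sigma(\omega)\le Cr^s.
\]

Fix $\eta\in C_c^\infty(B)$ equal to $1$ near $0$. Both $b$ and $h:=D^s((1-\eta)w)$ extend holomorphically to a complex neighborhood of $0$. For small $r$, applying \eqref{eq:ftc} to $\eta w$ yields
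\[
w=J(wb)+g_0\quad\text{on }B_r,\qquad g_0:=-Jh+\int_{\R^n\setminus B_r}\Gamma(\cdot-y)\cdot D^s(\eta w)(y)\,dy.
\]
As $D^s(\eta w)\in L^1\cap L^\infty$, the function $g_0$ is bounded and holomorphic on $E_r$. For small $r$, the map $g\mapsto J(gb)+g_0$ is a contraction in both spaces. Its holomorphic fixed point therefore restricts to $w$ on $B_r$.
\end{proof}

\section{The regional gradient on Lipschitz domains}\label{sec:regional}

For an open set $U\subset\R^n$, possibly unbounded, put
\[
\Phi_U(x):=\int_U\big(N(y-x)-N(y)\big)\,dy\quad(x\in\R^n),\qquad V_U(x):=-\int_{U^c}K(y-x)\,dy\quad(x\in U).
\]
By scaling, $\int_{\R^n}|N(y-x)-N(y-\bar x)|\,dy=C|x-\bar x|^{1-s}$, so that
\begin{equation}\label{eq:holder}
|\Phi_U(x)-\Phi_U(\bar x)|\le C(n,s)\,|x-\bar x|^{1-s}.
\end{equation}
By \eqref{eq:ftc} and Fubini's theorem, $\nabla\Phi_U=D^s\one_U=V_U$ in $U$. This field is real analytic, and $|\partial^\alpha V_U|\le C_\alpha\dist(\cdot,U^c)^{-s-|\alpha|}$. A change of origin alters $\Phi_U$ only by an additive constant.

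For $u\in L^1_s(U)$ we define the distribution
\begin{equation}\label{eq:def}
D^s_Uu:=D^s(\one_Uu)-uV_U\qquad\text{in }U.
\end{equation}
For bounded $U$, this is the weak regional gradient of \cite[Definition 3.2 and (3.1)]{BGS26}. It annihilates constants, is covariant under rigid motions, and is homogeneous of order $s$ under dilations. Where $u$ is smooth it is given by \eqref{eq:regional}, and \eqref{eq:divgrad} shows that $\Div D^s_Uu=\Acal_Uu$, where
\begin{equation}\label{eq:A}
\begin{split}
\Acal_Uu(x)&:=(1+s)\pv\int_U(u(y)-u(x))k(y-x)\,dy-\nabla u(x)\cdot V_U(x)\\
&=(1+s)\int_U\big(u(y)-u(x)-\nabla u(x)\cdot(y-x)\big)k(y-x)\,dy+s\nabla u(x)\cdot V_U(x).
\end{split}
\end{equation}
This formula also appears in \cite[Section 3.1]{BGS26}. Note that $\Acal_Uu(x)$ makes sense whenever $u$ is $C^2$ near $x$ and integrable against $(1+|y|)^{-n-s-1}$.

Let $\Pi=\{x\cdot\nu>0\}$ with $|\nu|=1$, and let $u(x)=h(x\cdot\nu)$ with $h$ smooth on $\R_+$. Integrating over the tangential variables gives a constant $c_1=c_1(n,s)>0$ such that, whenever the right-hand sides are defined,
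\begin{equation}\label{eq:1d}
\Phi_\Pi(x)=\frac{c_1(x\cdot\nu)^{1-s}}{s(1-s)},\qquad D^s_\Pi u(x)=c_1D^s_{\R_+}h(x\cdot\nu)\,\nu,\qquad\Acal_\Pi u(x)=c_1\Acal_{\R_+}h(x\cdot\nu)
\end{equation}
for $x\in\Pi$.

\subsection{Functions with vanishing regional gradient}
Suppose that $u\in L^1_s(U)$ and $D^s_Uu=0$. By \eqref{eq:def} and Lemma~\ref{le:int}, $u$ is real analytic in $U$. Moreover, $u\nabla\Phi_U=D^s(\one_Uu)$ is curl-free, that is,
\begin{equation}\label{eq:curl}
\partial_iu\,\partial_j\Phi_U=\partial_ju\,\partial_i\Phi_U\qquad\text{in $U$, for all }i,j.
\end{equation}
Our first goal is the following result. It assumes only the integrability needed to define $D^s_Uu$.

\begin{theorem}[Liouville theorem]\label{th:liouville}
Let $U$ be a Lipschitz epigraph. If $u\in L^1_s(U)$ and $D^s_Uu=0$, then $u$ is constant.
\end{theorem}

We start with two facts about the half-line.

\begin{lemma}\label{le:halfline}
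Theorem~\ref{th:liouville} holds for $U=\R_+$.
\end{lemma}

\begin{proof}
Let $v:=\sqrt{1+u^2}\in L^1_s(\R_+)$ and $q:=D^s_{\R_+}v$. By strict convexity,
\[
\Bcal(x,y):=v(y)-v(x)-\frac{u(x)}{v(x)}\big(u(y)-u(x)\big)\geq0,
\]
with equality only if $u(x)=u(y)$. Subtract $u(x)/v(x)$ times the equations $D^s_{\R_+}u(x)=0$ and $\Acal_{\R_+}u(x)=0$ from the formulas for $q(x)$ and $q'(x)$. This gives
\[
q(x)=\int_0^\infty\Bcal(x,y)(y-x)k(y-x)\,dy,\qquad q'(x)=(1+s)\int_0^\infty\Bcal(x,y)k(y-x)\,dy,
\]
and therefore
\[
\big(x^{1+s}q(x)\big)'=(1+s)x^s\int_0^\infty\Bcal(x,y)\,y\,k(y-x)\,dy.
\]
So both $q$ and $x^{1+s}q$ are non-decreasing.

Take $0\le\theta\in C_c^\infty((1,2))$ with integral $1$, and set $\theta_R:=R^{-1}\theta(\cdot/R)$. By \eqref{eq:def} and scaling,
\[
\Big|\int_0^\infty q\,\theta_R\,dx\Big|\le C\int_0^\infty\frac{v(y)}{(R+y)^{1+s}}\,dy.
\]
By dominated convergence, the right-hand side is $o(1)$ as $R\to\infty$ and $o(R^{-1-s})$ as $R\to0$. The first fact and the monotonicity of $q$ give $q\le0$. The second fact and the monotonicity of $x^{1+s}q$ give $q\geq0$. Hence $q'=0$, so $\Bcal=0$ and $u$ is constant.
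\end{proof}

\begin{lemma}\label{le:power}
For $h(t)=t^{1-s}$ we have $\Acal_{\R_+}h(1)<0$.
\end{lemma}

\begin{proof}
We have $V_{\R_+}(1)=1/s$. Substituting $t\mapsto1/t$ on $(1,\infty)$ in \eqref{eq:A} gives
\[
\Acal_{\R_+}h(1)=(1+s)I-\frac{1-s}{s},\qquad I:=\int_0^1\frac{(1-t^{1-s})(t^{2s-1}-1)}{(1-t)^{2+s}}\,dt.
\]
If $s\geq1/2$, then $I\le0$ and we are done. Let $s<1/2$. For $a,t\in(0,1)$ we have $1-t^a\le a\,t^{(a-1)/2}(1-t)$, which is the inequality $\sinh(a\tau)\le a\sinh\tau$ with $t=e^{-2\tau}$. We use it with $a=1-2s$, together with $1-t^{1-s}\le1-t$ and $\sin(\pi s)\geq\pi s(1-2s^2)$, to find
\[
I\le(1-2s)\int_0^1t^{s-1}(1-t)^{-s}\,dt=\frac{(1-2s)\pi}{\sin(\pi s)}\le\frac{1-2s}{s(1-2s^2)}.
\]
The claim follows because $(1-s)(1-2s^2)-(1+s)(1-2s)=2s^3>0$.
\end{proof}

The next proposition shows that a non-constant solution imposes a rigid condition on the domain.

\begin{proposition}\label{pr:rigid}
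Let $n\geq2$, and let $U$ be a Lipschitz epigraph or a bounded Lipschitz domain. Suppose that $u\in L^1_s(U)$ is non-constant and $D^s_Uu=0$. Then $\Phi_U$ is locally constant on $\partial U$. If $u\in C(\overline U)$, then $u$ is also locally constant on $\partial U$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_U$. We work near a boundary point, taken to be $0$, around which $U$ agrees with an epigraph $\tilde U=\{x_n>\varphi(x')\}$.

\smallskip
\textit{Step 1: $u$ is a function of $\Phi$.} Since $K=-\nabla N$,
\[
V_{\tilde U}(x)\cdot e_n=\int_{\R^{n-1}}N\big((y',\varphi(y'))-x\big)\,dy'\geq c\,(x_n-\varphi(x'))^{-s}.
\]
The difference $V_U-V_{\tilde U}$ is bounded near $0$. Hence there is $h>0$ such that $U\cap B_{2h}(0)=\tilde U\cap B_{2h}(0)$ and $\partial_n\Phi>0$ on this set. Pick $t_0,t_1$ with $\Phi(0)<t_0<t_1<\Phi(he_n)$. Then pick $r\in(0,h)$ such that
\[
|\varphi(x')|<h,\qquad g(x'):=\Phi(x',\varphi(x'))<t_0,\qquad\Phi(x',h)>t_1\qquad\text{for }|x'|<r.
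\]
Let $Z:=\{|x'|<r,\ |x_n|<h,\ \Phi<t_1\}$. The map $x\mapsto(x',\Phi(x))$ is an analytic diffeomorphism of $U\cap Z$ onto $\{(x',t):|x'|<r,\ g(x')<t<t_1\}$. Write $u(x)=\tilde G(x',\Phi(x))$. By \eqref{eq:curl}, $\nabla_{x'}\tilde G=0$. Thus the analytic functions $\tilde G(x',\cdot)$ all agree on $(t_0,t_1)$, and so they are restrictions of a single analytic function $G$ on $(\inf g,t_1)$. We have shown that
\[
u=G\circ\Phi\qquad\text{in }U\cap Z.
\]
The function $G$ is not constant, because $u$ is analytic and non-constant on the connected set $U$.

If $g$ equals a constant $g_0$ and $u\in C(\overline U)$, then $u=\lim_{t\downarrow g_0}G(t)$ on $\partial U\cap Z$. It therefore suffices to prove that $g$ is constant.

\smallskip
\textit{Step 2: blow-up.} Suppose that $g$ is not constant. The zeros of $G'$ are isolated, so the open set
\[
\{|x'|<r:\ g(x')>\inf g,\ G'(g(x'))\neq0\}
\]
is non-empty. By Rademacher's theorem it contains a point $z'$ at which $\varphi$ is differentiable. Put $z:=(z',\varphi(z'))$, $t_*:=\Phi(z)$ and
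\[
U_\lambda:=\frac{U-z}{\lambda},\qquad u_\lambda(x):=\frac{u(z+\lambda x)-G(t_*)}{\lambda^{1-s}},\qquad G_\lambda(t):=\frac{G(t_*+\lambda^{1-s}t)-G(t_*)}{\lambda^{1-s}}.
\]
Choose $r_0>0$ such that $B_{r_0}(z)\subset Z$ and $\Phi(B_{r_0}(z))\Subset(\inf g,t_1)$. Since $\Phi(z+\lambda x)-t_*=\lambda^{1-s}\Phi_{U_\lambda}(x)$, we get from \eqref{eq:holder} that
\begin{equation}\label{eq:growth}
u_\lambda=G_\lambda\circ\Phi_{U_\lambda}\quad\text{and}\quad|u_\lambda(x)|\le C|x|^{1-s}\qquad\text{on }U_\lambda\cap B_{r_0/\lambda}(0).
\end{equation}

Let $\nu$ be the inner unit normal at $z$, and let $\Pi=\{x\cdot\nu>0\}$. As $\lambda\to0$, we have $\one_{U_\lambda}\to\one_\Pi$ a.e., and eventually $B_{1/2}(\nu)\subset U_\lambda$. By dominated convergence, $\Phi_{U_\lambda}\to\Phi_\Pi$ pointwise and in $C^2(\overline{B_{1/4}(\nu)})$. Also $G_\lambda(t)\to G'(t_*)t$ in $C^2_{\rm loc}(\R)$. Hence $u_\lambda\to G'(t_*)\Phi_\Pi$ pointwise in $\Pi$ and in $C^2(\overline{B_{1/4}(\nu)})$.

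We now pass to the limit in $\Acal_{U_\lambda}u_\lambda(\nu)=0$, using the second line of \eqref{eq:A}. On $B_{r_0/\lambda}(0)$, the $C^2$-bound and \eqref{eq:growth} dominate the integrand by the integrable function $C\min\{|y-\nu|^2,|y-\nu|\}k(y-\nu)$. The integral over the remaining region is at most
\[
C\lambda^s+C\lambda^{2s}\int_{U\setminus B_{r_0}(z)}|u(y)-G(t_*)|\,k(y-z)\,dy,
\]
which tends to $0$. Therefore $G'(t_*)\,\Acal_\Pi\Phi_\Pi(\nu)=0$. This contradicts \eqref{eq:1d} and Lemma~\ref{le:power}.
\end{proof}

For epigraphs, this condition forces flatness. As in the case of nonlocal minimal graphs \cite[Theorem 8.1]{CC19}, the reason is a Liouville property of the linearized equation.

\begin{lemma}[Flatness]\label{le:flat}
Let $n\geq2$ and let $U=\{x_n>\varphi(x')\}$ be a Lipschitz epigraph. If $\Phi_U$ is constant on $\partial U$, then $\varphi$ is affine.
\end{lemma}

\begin{proof}
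Fix $h\in\R^{n-1}$. The function $\psi:=\varphi(\cdot+h)-\varphi$ is bounded and Lipschitz. For $\xi\in\R^{n-1}$, let $X=(\xi,\varphi(\xi))$ and $Y=(\xi+h,\varphi(\xi+h))$. Then
\[
0=\Phi_U(X)-\Phi_U(Y)=\lim_{R\to\infty}\int_{B_R(0)}(\one_{U-X}-\one_{U-Y})N\,dz,
\]
because shifting the ball of integration causes an error $O(R^{-s})$. Over a point $\zeta\in\R^{n-1}$, the boundaries of $U-X$ and $U-Y$ have heights $O(|\zeta|)$, and the second height minus the first is $\psi(\xi+\zeta)-\psi(\xi)$. Integrating in the vertical variable, we obtain
\[
\Lcal\psi(\xi):=\int_{\R^{n-1}}\big(\psi(\xi+\zeta)-\psi(\xi)\big)\frac{A(\xi,\zeta)}{|\zeta|^{n-1+s}}\,d\zeta=0\qquad\text{for all }\xi,
\]
where $A$ lies between two positive constants. Since $s<1$, the integral defining $\Lcal$ converges absolutely for every bounded Lipschitz function.

We claim that the means of $\psi$ over the balls $B_R(0)\subset\R^{n-1}$ tend to $\inf\psi$ as $R\to\infty$. We may assume $\inf\psi=0$. Given $\eps>0$, choose $\xi_0$ with $\psi(\xi_0)<\eps$, and set $\beta_R:=\eps\min\{|\cdot-\xi_0|/R,1\}$. The function $\psi+\beta_R$ attains its global minimum $m_R<\eps$ at some $\xi_R\in B_R(\xi_0)$. Therefore
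\[
cR^{-s}\fint_{B_R(\xi_0)}(\psi+\beta_R-m_R)\le\Lcal(\psi+\beta_R)(\xi_R)=\Lcal\beta_R(\xi_R)\le C\eps R^{-s},
\]
and so $(\psi)_{B_R(\xi_0)}\le C\eps$. As $\psi$ is bounded, the center of the ball is irrelevant in the limit $R\to\infty$. This proves the claim.

Applied to $-\psi$, the claim shows that the same means tend to $\sup\psi$. Hence $\psi$ is constant for every $h$, and $\varphi$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:liouville}]
By Lemma~\ref{le:halfline} we may assume $n\geq2$. Suppose that $u$ is not constant. Since $\partial U$ is connected, Proposition~\ref{pr:rigid} and Lemma~\ref{le:flat} show that, after a translation, $U=\{x\cdot\nu>0\}$. There $\nabla\Phi_U$ is a non-zero multiple of $\nu$, so \eqref{eq:curl} gives $u(x)=h(x\cdot\nu)$. By Fubini's theorem $h\in L^1_s(\R_+)$, and $D^s_{\R_+}h=0$ by \eqref{eq:1d}. Lemma~\ref{le:halfline} now shows that $h$ is constant, a contradiction.
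\end{proof}

On bounded domains we first treat continuous solutions. The proof of Theorem~\ref{th:main} will show that every solution in $L^p(\O)$ is continuous up to the boundary.

\begin{proposition}\label{pr:null}
Let $\O$ be a bounded Lipschitz domain. If $u\in C(\overline\O)$ and $D^s_\O u=0$, then $u$ is constant.
\end{proposition}

\begin{proof}
We first record an identity valid for any $u\in C(\overline\O)\cap C^\infty(\O)$. Let $\eta,\zeta\in C^\infty(\R^n)$ have gradients with compact support in $\O$, and suppose $\nabla\zeta=u\nabla\eta$ in $\O$. By \eqref{eq:def},
\[
\int_\O D^s_\O u\cdot\nabla\eta\,dx=\langle D^s(\one_\O u),\nabla\eta\rangle-\langle D^s\one_\O,\nabla\zeta\rangle=\int_\O\big(\Div^s\nabla\zeta-u\Div^s\nabla\eta\big)\,dx.
\]
With \eqref{eq:divgrad} this becomes
\begin{equation}\label{eq:flux}
\int_\O D^s_\O u\cdot\nabla\eta\,dx=(1+s)\int_\O\int_{\R^n}\big[\zeta(y)-\zeta(x)-u(x)(\eta(y)-\eta(x))\big]k(y-x)\,dy\,dx.
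\end{equation}
No principal value is needed, because the bracket is $O(|y-x|^2)$.

Now suppose that $u$ is a non-constant solution. Then $u$ is locally constant on $\partial\O$, by Proposition~\ref{pr:rigid} if $n\geq2$ and trivially if $n=1$. In particular, $u(\partial\O)$ is finite. Let $E$ be one of the finitely many components of $\R^n\setminus\overline\O$. Since $\O$ is connected, $\overline E$ and $\R^n\setminus E$ are closed connected sets covering $\R^n$. Their intersection $\partial E$ is connected, by the unicoherence of $\R^n$ \cite[\S57]{Kur68}. Thus $u$ is constant on $\partial E$, and $u$ extends to a function $\tilde u\in C(\R^n)$ that is constant on each such $E$.

Choose a non-zero test function $\chi\geq0$ supported in the interior of $u(\O)\setminus u(\partial\O)$, and set
\[
\eta:=\int_{-\infty}^{\tilde u}\chi(t)\,dt,\qquad\zeta:=\int_{-\infty}^{\tilde u}t\,\chi(t)\,dt.
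\]
The set $\tilde u^{-1}(\supp\chi)$ is a compact subset of $\O$, so \eqref{eq:flux} applies. Its left-hand side vanishes. The bracket on the right equals
\[
\int_{u(x)}^{\tilde u(y)}(t-u(x))\chi(t)\,dt\geq0.
\]
It is positive on the non-empty open set of pairs $(x,y)\in\O\times\O$ with $\supp\chi\subset(u(x),u(y))$. This is a contradiction.
\end{proof}

\subsection{Identification with the Bessel potential spaces}
One inclusion is known. It is derived in \cite{BGS26} from a commutator estimate of Li \cite[Corollary 1.4]{Li19}.

\begin{theorem}[{\cite[Proposition 3.4 and Theorem 3.8]{BGS26}}]\label{th:known}
For every bounded open set $\O$, the space $\Hcal^{s,p}(\O)$ is complete, and $H^{s,p}(\O)$ embeds continuously into it.
\end{theorem}

We can now state the main result. Its proof is given in Section~\ref{sec:proof}.

\begin{theorem}[Characterization and Poincar\'e-Wirtinger inequality]\label{th:main}
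Let $s\in(0,1)$ and $p\in(1,\infty)$. Let $\O\subset\R^n$ be a bounded Lipschitz open set, and put $d:=\dist(\cdot,\O^c)$.
\begin{itemize}
\item[(i)] We have $\Hcal^{s,p}(\O)=H^{s,p}(\O)$, with equivalent norms.
\item[(ii)] If $\O$ is connected, there is $C>0$ such that for all $u\in\Hcal^{s,p}(\O)$,
\[
C^{-1}\|D^s_\O u\|_{L^p(\O)}\le\|u-(u)_\O\|_{H^{s,p}(\O)}\le C\|D^s_\O u\|_{L^p(\O)}.
\]
\item[(iii)] A function $u$ belongs to $H^{s,p}_0(\O)$ exactly when $u\in\Hcal^{s,p}(\O)$ and $u/d^s\in L^p(\O)$. In that case
\[
\|\one_\O u\|_{H^{s,p}(\R^n)}\sim\|u/d^s\|_{L^p(\O)}+\|D^s_\O u\|_{L^p(\O)}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
a) By (i), $C^\infty(\overline\O)$ is dense in $\Hcal^{s,p}(\O)$, and this space embeds compactly into $L^p(\O)$. For $sp>1$, its elements have traces and satisfy the Hardy inequality of \cite[Corollary 3.9]{BGS26}. So the boundary condition in \cite[Theorem 3.13\,(ii)]{BGS26} holds automatically, and by (ii) the boundary term in the estimate there can be deleted.

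b) Let $\O$ be connected, and let $\ell\in H^{s,p}(\O)'$ vanish on constants. By (ii), the direct method and strict convexity, the functional $\frac1p\int_\O|D^s_\O u|^p\,dx-\ell(u)$ has a minimizer in $H^{s,p}(\O)$, unique up to constants.
\end{remark}

\section{Boundary estimates and proof of the characterization}\label{sec:boundary}

\subsection{The estimate on Lipschitz epigraphs}
Let $U=\{x_n>\varphi(x')\}$, where $\varphi$ has Lipschitz constant at most $L$. The map $\Lambda(x):=x+\varphi(x')e_n$ preserves measure and sends $\R^n_+$ onto $U$. Both $\Lambda$ and $\Lambda^{-1}$ are $(1+L)$-Lipschitz on $\R^n$. Unless indicated otherwise, constants in this subsection depend only on $n,s,p,L$.

\begin{theorem}[Estimate on epigraphs]\label{th:epi}
Let $u\in L^p(U)$ with $D^s_Uu\in L^p(U;\R^n)$. Extend $u$ by reflection, setting $\bar u(\Lambda(x)):=u(\Lambda(x',|x_n|))$. Then $\bar u\in H^{s,p}(\R^n)$ and
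\[
\|S\bar u\|_{L^p(\R^n)}\le C\|D^s_Uu\|_{L^p(U)}.
\]
\end{theorem}

Fix exponents $\gamma$ and $\delta$, depending only on $s$ and $p$, with
\begin{equation}\label{eq:exp}
\max\{0,s-1/p\}<\gamma<s,\qquad0<\delta<1-1/p.
\end{equation}
For $x,y\in\R^n_+$, define
\[
P(x,y):=\frac{x_n^\gamma\,y_n^{-\delta}}{(x_n+y_n+|x'-y'|)^{n+\gamma-\delta}},\qquad\Pcal g(x):=\int_{\R^n_+}P(x,y)g(y)\,dy.
\]
In the next two lemmas, $u\in L^p(U)+\R$ and $D^s_Uu\in L^p(U;\R^n)$. We set $v:=u\circ\Lambda$, $F:=|D^s_Uu|\circ\Lambda$ and $B^x:=B_{x_n/2}(x)$. We measure the local and the global oscillation of $v$ by
\[
a(x):=\fint_{B^x}|v-(v)_{B^x}|\,dy,\qquad T(x):=\int_{\R^n_+}P(x,y)\,|v(y)-(v)_{B^x}|\,dy.
\]

Given $x\in\R^n_+$, we may replace $u$ by $u(\Lambda(x',0)+x_n\,\cdot)-(v)_{B^x}$ and rescale $U$ accordingly. This preserves $L$. It turns $a(x)$ and $T(x)$ into $a(e_n)$ and $T(e_n)$, and $F$ into $x_n^sF((x',0)+x_n\,\cdot)$. In pointwise estimates we may therefore assume
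\begin{equation}\label{eq:norm}
x=e_n,\qquad\varphi(0)=0,\qquad(v)_{B^{e_n}}=0.
\end{equation}
In that case
\begin{equation}\label{eq:T}
T(e_n)\sim\int_U\frac{|u(y)|\,(y_n-\varphi(y'))^{-\delta}}{(1+|y|)^{n+\gamma-\delta}}\,dy\geq c\int_U\frac{|u(y)|}{(1+|y|)^{n+\gamma}}\,dy\geq c\|u\|_{L^1_s(U)}.
\end{equation}

The first lemma controls $T$ by $a$ and does not involve the fractional gradient.

\begin{lemma}[From local to global oscillation]\label{le:tail}
There is $C_0>0$ such that for all $\tau\geq0$,
\[
\|(x_n+\tau)^{-s}T\|_{L^p(\R^n_+)}\le C_0\|(x_n+\tau)^{-s}a\|_{L^p(\R^n_+)}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: $T\le C\Pcal a$.} Assume \eqref{eq:norm}. For $j\geq1$, let
\[
Q_j:=(-2^j,2^j)^{n-1}\times(0,2^j),\qquad\alpha_j:=2^{-j(n-\delta)}\int_{Q_{j+1}}a(y)y_n^{-\delta}\,dy.
\]
Take $\theta\in C_c^\infty(B_{1/4}(0))$ with integral $1$, and set $M(y):=y_n^{-n}\int v(z)\theta((z-y)/y_n)\,dz$. Subtracting $(v)_{B^y}$ from $v$, we see that $y_n|\nabla M(y)|\le Ca(y)$ and that $|M-(v)_{B^y}|\le Ca(y)$ on $B_{y_n/8}(y)$. In particular, $\fint_{B_{y_n/8}(y)}|v-M|\le Ca(y)$. We multiply this by $y_n^{-\delta}$, integrate over $Q_{j+1}$ and use Fubini's theorem to get
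\[
\int_{Q_j}|v-M|\,y_n^{-\delta}\,dy\le C2^{j(n-\delta)}\alpha_j.
\]
Let $m_j$ be the mean of $M$ over the upper half of $Q_j$. On vertical segments we apply the rescaled form of the elementary inequality
\[
\int_0^1|h|\,t^{-\delta}\,dt\le C\int_0^1|h'|\,t^{1-\delta}\,dt+C\int_{1/2}^1|h|\,dt.
\]
Together with Poincar\'e's inequality on the upper half of $Q_j$, it gives $\int_{Q_j}|M-m_j|y_n^{-\delta}\le C\int_{Q_j}|\nabla M|y_n^{1-\delta}$. Altogether,
\[
2^{-j(n-\delta)}\int_{Q_j}|v-m_j|\,y_n^{-\delta}\,dy\le C\alpha_j.
\]
It follows that $|m_{j+1}-m_j|\le C(\alpha_j+\alpha_{j+1})$, and $|m_1|\le C\alpha_1$ by \eqref{eq:norm}. Since $P(e_n,y)\sim y_n^{-\delta}\sum_{j\geq1}2^{-j(n+\gamma-\delta)}\one_{Q_j}(y)$ and $\gamma>0$, we conclude that
\[
T(e_n)\le C\sum_{j\geq1}2^{-j\gamma}\sum_{i\le j}\alpha_i\le C\sum_{i\geq1}2^{-i\gamma}\alpha_i\le C\Pcal a(e_n).
\]

\textit{Step 2: boundedness of $\Pcal$.} We have $(y_n+\tau)/(x_n+\tau)\le1+y_n/x_n$. So it suffices to show that the kernel $P(x,y)(1+y_n/x_n)^s$ is bounded on $L^p(\R^n_+)$. Young's inequality in $x'$ reduces this to the kernel $r^{\gamma-s}t^{-\delta}(r+t)^{s-1-\gamma+\delta}$ on $L^p(\R_+)$, which is homogeneous of degree $-1$. By Minkowski's inequality, its norm is at most
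\[
\int_0^\infty t^{-\delta-1/p}(1+t)^{s-1-\gamma+\delta}\,dt.
\]
This is finite by \eqref{eq:exp}.
\end{proof}

Conversely, the Liouville theorem bounds $a$ by a small multiple of $T$ plus a local norm of the gradient. Let
\[
W_R(x):=\{y:|y'-x'|<Rx_n,\ x_n/R<y_n<Rx_n\}.
\]

\begin{lemma}[Improvement of oscillation]\label{le:comp}
For every $\eps>0$ there is $R=R(\eps,n,s,p,L)\geq2$ such that
\[
a(x)\le\eps T(x)+R\,x_n^{s-n/p}\|F\|_{L^p(W_R(x))}\qquad\text{for all }x\in\R^n_+.
\]
\end{lemma}

\begin{proof}
Suppose not. Then for each integer $j\geq2$ there are an $L$-Lipschitz function $\varphi_j$, with epigraph $U_j$, and a function $u_j$ that satisfy \eqref{eq:norm} and
\[
a_j(e_n)=1,\qquad T_j(e_n)\le1/\eps,\qquad\|F_j\|_{L^p(W_j(e_n))}\le1/j.
\]
Along a subsequence, $\varphi_j\to\varphi_\infty$ locally uniformly. Let $U_\infty$ be the epigraph of $\varphi_\infty$. Every compact subset of $U_\infty$ eventually lies in $U_j$. On such a set, $V_{U_j}\to V_{U_\infty}$ uniformly with all derivatives, and $D^s_{U_j}u_j\to0$ in $L^p$.

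By \eqref{eq:T}, the functions $w_j:=\one_{U_j}u_j$ are bounded in $L^1_s(\R^n)$. By Lemma~\ref{le:int}\,(i) they are bounded in $H^{s,p}_{\rm loc}(U_\infty)$, so a subsequence converges in $L^1_{\rm loc}(U_\infty)$. Consider the compact sets $E_{r,t}:=\{|y|\le r,\ y_n\geq\varphi_\infty(y')+t\}$. For fixed $r,t>0$ and large $j$, \eqref{eq:T} gives
\[
\|w_j\|_{L^1_s(\R^n\setminus E_{r,t})}\le\eps^{-1}\big(Cr^{\gamma-s}+C_r\,t^\delta\big).
\]
Since $\gamma<s$ and $\delta>0$, the subsequence converges in $L^1_s(\R^n)$, to a function of the form $\one_{U_\infty}u_\infty$.

Passing to the limit in \eqref{eq:def} gives $D^s_{U_\infty}u_\infty=0$. By Theorem~\ref{th:liouville}, $u_\infty$ equals a constant $m$. The sets $\Lambda_j(B^{e_n})$ eventually lie in a fixed compact subset of $U_\infty$, so
\[
1=a_j(e_n)\le2\fint_{\Lambda_j(B^{e_n})}|u_j-m|\,dy\to0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:epi}]
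Apply Lemma~\ref{le:comp} with $\eps=1/(2C_0)$. Fubini's theorem gives $\int_{\R^n_+}x_n^{-n}\|F\|^p_{L^p(W_R(x))}\,dx\le C\|F\|_p^p$. Together with Lemma~\ref{le:tail}, this yields for every $\tau>0$
\[
\|(x_n+\tau)^{-s}a\|_p\le\tfrac12\|(x_n+\tau)^{-s}a\|_p+C\|F\|_p.
\]
The left-hand side is finite, since $\|a\|_p\le C\|u\|_{L^p(U)}$. We absorb the first term on the right, let $\tau\to0$, and apply Lemma~\ref{le:tail} once more. The result is
\begin{equation}\label{eq:key}
\|x_n^{-s}T\|_{L^p(\R^n_+)}\le C\|F\|_{L^p(\R^n_+)}.
\end{equation}

Let $\bar v:=\bar u\circ\Lambda$, which is the even extension of $v$. Put $r:=1/(4+4L)$ and $\kappa:=r/(2+2L)$. We claim that
\begin{equation}\label{eq:local}
\fint_{B_{\kappa x_n}(x)}|S\bar v|^p\,dy\le C\fint_{B^x}F^p\,dy+Cx_n^{-sp}T(x)^p\qquad\text{for }x\in\R^n_+.
\end{equation}
We may assume \eqref{eq:norm}. Then $B_{2r}(e_n)\subset\Lambda(B^{e_n})$ and $B_{4r}(e_n)\subset U$. Fix $\eta\in C_c^\infty(B_{2r}(e_n))$ with $\eta=1$ on $B_r(e_n)$. By Theorem~\ref{th:str}, Lemma~\ref{le:int}\,(i) and \eqref{eq:T},
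\[
\|S(\eta\bar u)\|_p\le C\big(\|F\|_{L^p(B^{e_n})}+T(e_n)\big).
\]
On $B_{r/2}(e_n)$, \eqref{eq:Sfar} and \eqref{eq:T} give $S((1-\eta)\bar u)\le C\|\bar u\|_{L^1_s(\R^n)}\le CT(e_n)$. Since $S\bar v\sim(S\bar u)\circ\Lambda$ and $\Lambda(B_\kappa(e_n))\subset B_{r/2}(e_n)$, the claim follows.

Integrating \eqref{eq:local} over $\R^n_+$ and using Fubini's theorem and \eqref{eq:key}, we get $\|S\bar v\|_{L^p(\R^n_+)}\le C\|F\|_p$. The function $S\bar v$ is even in $x_n$, so $\|S\bar u\|_p\le C\|F\|_p$. Finally, $\bar u\in H^{s,p}(\R^n)$ by Theorem~\ref{th:str}.
\end{proof}

\subsection{Bounded domains}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textit{Part (i).} In view of Theorem~\ref{th:known}, we have to bound the $H^{s,p}(\O)$-norm of a given $u\in\Hcal^{s,p}(\O)$. Let $w:=\one_\O u$. For $z\in\partial\O$, choose $r>0$ and a rotated Lipschitz epigraph $U$ with $\O\cap B_{2r}(z)=U\cap B_{2r}(z)$. For $\eta\in C_c^\infty(B_r(z))$, the function $\eta w$ vanishes outside $U$, and \eqref{eq:def} gives
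\[
D^s_U(\eta w)=\eta D^s_\O u+\eta w\,(V_\O-V_U)+\big(D^s(\eta w)-\eta D^sw\big)\qquad\text{in }U.
\]
Here $|V_\O-V_U|\le Cr^{-s}$ on $\O\cap B_r(z)$. By \eqref{eq:leibniz}, $\|D^s_U(\eta w)\|_{L^p(U)}\le C\|u\|_{\Hcal^{s,p}(\O)}$. Theorems~\ref{th:epi} and~\ref{th:str} then provide an extension of $\eta w|_U$ with $H^{s,p}(\R^n)$-norm at most $C\|u\|_{\Hcal^{s,p}(\O)}$. Multiply it by a function in $C_c^\infty(B_{2r}(z))$ that equals $1$ on $B_r(z)$. The product agrees with $\eta u$ on all of $\O$, and hence
\[
\|\eta u\|_{H^{s,p}(\O)}\le C\|u\|_{\Hcal^{s,p}(\O)}.
\]
If $\eta$ is supported in a ball $B\Subset\O$, the same bound holds by Lemma~\ref{le:int}\,(i). A finite partition of unity completes the proof.

\smallskip
\textit{Part (ii).} Suppose first that $u\in L^p(\O)$ and $D^s_\O u=0$. Whenever $u\in L^q(\O)$ with $q\in(1,\infty)$, Part (i) gives $u\in H^{s,q}(\O)$. Finitely many applications of the Sobolev embedding lead to an exponent with $sq>n$, so $u\in C(\overline\O)$. By Proposition~\ref{pr:null}, $u$ is constant.

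The first inequality in (ii) follows from Theorem~\ref{th:known}. If the second failed, there would be functions $u_j$ with mean zero, $\|u_j\|_{H^{s,p}(\O)}=1$ and $D^s_\O u_j\to0$ in $L^p$. A subsequence converges in $L^p(\O)$ by compactness, and then in $H^{s,p}(\O)$ by Part (i). The limit has norm one, mean zero and vanishing regional gradient. We have just seen that this is impossible.

\smallskip
\textit{Part (iii).} Let $w:=\one_\O u$. As $\O$ is Lipschitz, $|B_t(x)\setminus\O|\geq ct^n$ for $x\in\O$ and $2d(x)<t<3d(x)$. Hence $Sw\geq c|u|/d^s$ on $\O$. With Theorems~\ref{th:str} and~\ref{th:known}, this proves one implication and one inequality.

Conversely, let $u\in\Hcal^{s,p}(\O)$ with $u/d^s\in L^p(\O)$. By Part (i), $u$ has an extension $\bar u$ with $\|\bar u\|_{H^{s,p}(\R^n)}\le C\|u\|_{\Hcal^{s,p}(\O)}$. For $x\in\O$ we have $|w(y)-w(x)|\le|\bar u(y)-\bar u(x)|+|u(x)|\one_{\O^c}(y)$. Thus $Sw\le S\bar u+C|u|/d^s$ on $\O$. On $\O^c$ we argue by duality. For $0\le h\in L^{p'}(\O^c)$, \eqref{eq:Sfar} gives
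\[
\int_{\O^c}h\,Sw\,dx\le C\int_\O|u(y)|\int_{\O^c}\frac{h(x)}{|x-y|^{n+s}}\,dx\,dy\le C\|u/d^s\|_{L^p(\O)}\|h\|_{p'},
\]
because the inner integral is at most $Cd(y)^{-s}$ times the Hardy-Littlewood maximal function of $h$ at $y$. Theorem~\ref{th:str} now yields $w\in H^{s,p}(\R^n)$ and the remaining inequality.
\end{proof}

We close with two examples concerning the assumptions on $\O$.

\begin{example}[H\"older domains]\label{ex:cusp}
Let $n\geq2$ and $\alpha\in(0,1)$, and consider the $C^{0,\alpha}$-domain $\O=\{|x'|^\alpha<x_n<1\}$. We show that $H^{s,p}(\O)\subsetneq\Hcal^{s,p}(\O)$ for all $s$ and $p$.

Take $0\neq\theta\in C_c^\infty((1,2))$ and set $u_r(x):=\theta(x_n/r)$ for $r<1/4$. The set $\O_r:=\O\cap\{x_n<3r\}$ has measure $m_r=o(r^n)$ as $r\to0$, and $\|u_r\|_p=c\,m_r^{1/p}$. If $x\in\O$ and $u_r(x)\neq0$, then $x+2re_n\in\O$ and $u_r(x+2re_n)=0$. The standard estimate $\|w(\cdot+h)-w\|_p\le C|h|^s\|w\|_{H^{s,p}(\R^n)}$ therefore gives
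\[
\|u_r\|_{H^{s,p}(\O)}\geq c\,r^{-s}m_r^{1/p}.
\]
On the other hand, $\O$ has density zero at the origin. Hence, uniformly for $x\in\O_r$,
\[
|D^s_\O u_r(x)|\le Cr^{-s}\int_{(\O-x)/r}\frac{\min\{|z|,1\}}{|z|^{n+s}}\,dz=o(r^{-s}).
\]
On $\O\setminus\O_r$ we have $|D^s_\O u_r(x)|\le Cm_r|x|^{-n-s}$, and the $L^p$-norm of this bound is at most $Cr^{-s}m_r^{1/p}(m_r/r^n)^{1-1/p}$. Thus $\|u_r\|_{\Hcal^{s,p}(\O)}=o(r^{-s}m_r^{1/p})$, and the two norms are not equivalent. By Theorem~\ref{th:known} and the open mapping theorem, the spaces differ.
\end{example}

\begin{example}[Disconnected sets]\label{ex:two}
Let $\O\subset\R$ be the union of two bounded open intervals $I_1,I_2$ with disjoint closures. We show that $D^s_\O$ annihilates a non-constant function.

Consider first a single interval $I$. For $\psi\in C_c^\infty(I)$, write $\Div^s_I\psi:=\Div^s\psi+V_I\psi$, so that $\langle D^s_Iu,\psi\rangle=-\int_Iu\Div^s_I\psi$. Let $\phi\in C^\infty(\R)$ be the primitive of $\psi$ with $(\phi)_I=0$. Identity \eqref{eq:flux} with $u=\eta=\phi$ and $\zeta=\phi^2/2$ gives
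\[
-\int_I\phi\Div^s_I\psi\,dx=\frac{1+s}2\int_I\int_\R|\phi(y)-\phi(x)|^2k(y-x)\,dy\,dx\geq c\|\phi\|_{L^2(I)}^2.
\]
For $f\in C_c^\infty(I)$ it follows that $|\int_If\psi|\le\|f'\|_2\|\phi\|_{L^2(I)}\le C_f\|\Div^s_I\psi\|_{L^2(I)}$. By the Hahn-Banach theorem there is $u\in L^2(I)$ with $D^s_Iu=f$. So $D^s_I:H^{s,2}(I)\to L^2(I)$ has dense range, by Theorem~\ref{th:main}\,(i). By Theorem~\ref{th:main}\,(ii), its range is closed and its kernel is one-dimensional. It is therefore Fredholm of index $1$.

The operator $D^s_\O-(D^s_{I_1}\oplus D^s_{I_2})$ is bounded on $L^2(\O)$, hence compact from $H^{s,2}(\O)$ to $L^2(\O)$. Thus $D^s_\O$ has index $2$, and its kernel has dimension at least $2$. The elements of the kernel are bounded, by the bootstrap in the proof of Theorem~\ref{th:main}\,(ii). Hence the Poincar\'e-Wirtinger inequality fails on $\O$ for all $s$ and $p$.
\end{example}

\end{document}
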